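\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks

\begin{document}

\title[A short proof of limiting pointwise decay]
{A short proof of limiting pointwise decay for the compressible isentropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the endpoint estimate of Li, Wang, Song and Xu for
one-dimensional viscous isentropic flow near a constant state. Let $R_i$ be
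what remains of the characteristic component of speed $\lambda_i=\pm c$ once
its Burgers wave, all higher-order diffusion waves, and the viscous correction
from the other family are removed. For localized data of small size $E$ we show that
\[
 |R_i(x,t)|\le\frac{CE\log(2+t)}{T+\sqrt T\,|x-\lambda_iT|+(|x|-cT)_+^2},
 \qquad T=1+t.
\]
This implies their cone-resolved bound, and their derivative and Sobolev bounds
are obtained along the way. The logarithm comes from an $L^1$ estimate for an
antiderivative, in which the critical coupling is written as a Wronskian. The
spatial decay comes from two elementary weights. No pointwise estimate of the
Green function of the system is needed.
\end{abstract}

\maketitle

\section{Introduction}

We consider the viscous $p$-system
\begin{equation}\label{eq:system}
 v_t-u_x=0,\qquad u_t+p(v)_x=\nu\Bigl(\frac{u_x}{v}\Bigr)_x,
 \qquad x\in\R,\quad t>0,
\end{equation}
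for the specific volume $v$ and the velocity $u$ of a gas in Lagrangian
coordinates. The data are close to $(1,0)$ and decay at infinity, and
$p'(1)<0$, $p''(1)\ne0$, $\nu>0$. To leading order the solution consists of
two Burgers waves $\theta_1,\theta_2$ of height $t^{-1/2}$ and width $t^{1/2}$,
which move apart at the speed of sound $c$.

Asymptotics of this kind go back to Chern and Liu \cite{CL} and Kawashima
\cite{Kaw}. Zeng \cite{Zeng} proved them in $L^1$ for \eqref{eq:system}, and
Liu and Zeng \cite{LZ} proved pointwise versions for general
hyperbolic--parabolic systems. Each Burgers wave also forces the other family.
This produces corrections of heights $t^{-3/4},t^{-7/8},\dots$, which van
Baalen, Popovi\'c and Wayne \cite{BPW} constructed to every finite order with
remainders in $L^2$. They stated, leaving the proof to the reader, that the
infinite expansion holds with a logarithmic loss. Koike \cite{Koike} defined a
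hierarchy of higher-order diffusion waves, estimated the remainder pointwise at
each finite order, and conjectured an estimate at infinite order.

Li, Wang, Song and Xu \cite{LWSX} reached the limiting rate $t^{-1}\log t$,
with a spatial weight that distinguishes the two sound cones but is weaker than
the conjectured one. They apply a Cole--Hopf transformation to the
antiderivative of each remainder and conjugate the Green matrix of the
linearized system, using the regular--singular theory of Liu and Yu \cite{LY}.
They then extract a Gaussian mode with a time-dependent coefficient and estimate
the Duhamel integrals in five spatial regions.

We prove their theorem in full, as Theorem~\ref{thm:main} below, without the
Green matrix, the modal coefficients, or the regional convolution estimates.
Two results are taken from the literature, both also used in \cite{LWSX}:
local existence, and Koike's bound for the sum of his hierarchy, which concerns
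only the linear equations defining the profile. The proof has three ingredients.

First, we estimate the solution before looking at the remainder. An energy
estimate, with a weight that grows only outside the sound cone, gives diffusive
decay for its derivatives up to order five at least. A linear substitution then
removes the cross diffusion. It creates terms of third order, but these have
already been estimated. We are left with two scalar heat equations for a
modified remainder $\rho_i$.

Second, we estimate the antiderivative $W_i$ of $\rho_i$ in $L^1$. The sources
have $L^1$ norm $O(t^{-1})$, which accounts for one logarithm. As observed in
\cite{LWSX}, the feedback $\theta_jW_{j,x}$ from the other family threatens to
produce a second one. We write
\begin{equation}\label{eq:split}
 \theta_jW_{j,x}=\tfrac12(\theta_jW_j)_x+\tfrac12\{\theta_j,W_j\},
 \qquad \{f,g\}:=fg_x-f_xg .
\end{equation}
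The first term is removed by a change of unknown, because the two speeds differ.
The Wronskian vanishes when $W_j$ is a multiple of $\theta_j$, which is the
Gaussian mode of \cite{LWSX}. Its space--time integral is bounded by a small
multiple of the $L^1$ norms of the data and the source, so the mode never has
to be extracted.

Third, the decay between the two cones follows from a single maximum-norm
estimate, for $(x-\lambda_i(1+t))\rho_i$. The decay outside them is already
contained in the energy weight.

The individual tools have precedents. The familywise Cole--Hopf conjugation of
the antiderivative is taken from \cite{LWSX}. The Wronskian estimate is a
special case of the area estimate of Bianchini and Bressan
\cite[Section~8]{BB}, and we prove it directly. The energy estimate combines
Kawashima's compensating term \cite{Kaw} with Schonbek's Fourier splitting
\cite{Sch}. The substitution that removes the cross diffusion is the derivative
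correction of \cite{Koike}, applied to the solution instead of the profile.
Exchanging a spatial derivative for the difference of two convected heat
operators is standard in diffusion-wave theory \cite{LZ,Koike}. The bounded
function in the proof of Lemma~\ref{lem:transversal} resembles the transversal
interaction potential of \cite[Section~7]{BB} and Alinhac's ghost weight
\cite{Ali}.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:equations}
contains the algebra. Section~\ref{sec:linear} proves three linear estimates.
They are applied to the solution in Section~\ref{sec:solution} and to the
remainder in Section~\ref{sec:remainder}.

\section{Main results}\label{sec:main}

We follow the normalization of \cite{LWSX}. Always $i\in\{1,2\}$ and $j=3-i$,
while $\alpha,\beta\in\{1,2\}$ are unrestricted. Put
\begin{gather*}
 c=\sqrt{-p'(1)},\qquad d=\frac\nu2,\qquad p_2=p''(1),\qquad
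 \lambda_1=c,\quad\lambda_2=-c,\qquad \gamma_i=(-1)^i\frac d{2c},\\
 T=1+t,\qquad \ell=\log(2+t),\qquad r_i=x-\lambda_iT,\qquad
 L_i=\partial_t+\lambda_i\partial_x-d\partial_x^2,\qquad D=\sqrt T\,\partial_x,
\end{gather*}
and $\jx=(1+x^2)^{1/2}$. Inside an integral or a supremum over $\tau$, all
quantities, including $T$ and $\ell$, are evaluated at time $\tau$. The
characteristic variables and their masses are
\[
 u_i=\frac{p_2}{4c}\Bigl[(-1)^i(v-1)+\frac uc\Bigr],\qquad
 M_i=\int_\R u_i(x,0)\,dx,\qquad \epsilon=|M_1|+|M_2|.
\]
We write $\bu=(u_1,u_2)$. The physical variables are recovered from
\begin{equation}\label{eq:ab}
 v-1=\frac{2c}{p_2}\,a,\qquad u=\frac{2c^2}{p_2}\,b,
 \qquad\text{where}\quad a=u_2-u_1,\quad b=u_1+u_2 .
\end{equation}

Let $\Gamma_i(x,s)=(4\pi ds)^{-1/2}e^{-(x-\lambda_is)^2/(4ds)}$ be the
fundamental solution of $L_i$. The Burgers wave $\theta_i$ of mass $M_i$ is
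given by
\begin{equation}\label{eq:theta}
 \phi_i=1+\bigl(e^{-M_i/(2d)}-1\bigr)\int_{-\infty}^x\Gamma_i(y,T)\,dy,
 \qquad \theta_i=-2d\,\frac{\phi_{i,x}}{\phi_i}.
\end{equation}
Thus $L_i\phi_i=0$ and $L_i\theta_i=-\theta_i\theta_{i,x}$. For small
$\epsilon$ we have $\frac12\le\phi_i\le2$ and
\begin{equation}\label{eq:theta-bound}
 |D^k\theta_i|\le C_k\,\epsilon\,T^{-1/2}e^{-r_i^2/(8dT)} .
\end{equation}
Koike's hierarchy starts from $\xi_i^{(0)}=\theta_i/2$ and continues by
\[
 L_i\xi_i^{(n)}+\partial_x\bigl(\theta_i\xi_i^{(n)}+\theta_j\xi_j^{(n-1)}\bigr)=0,
 \qquad \xi_i^{(n)}(\cdot,0)=0,\qquad n\ge1 .
\]
The first quoted result is \cite[(24)--(25), Remark~3.1 and Lemma~3.3]{Koike},
in the form in which it is used in \cite[Section~2]{LWSX}.

\begin{lemma}[Koike]\label{lem:koike}
Fix $k_0\ge2$. For small $\epsilon$, the series $\Xi_i=\sum_{n\ge1}\xi_i^{(n)}$
converges to the classical solution of
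\begin{equation}\label{eq:Xi}
 L_i\Xi_i+\partial_x\bigl(\theta_1\Xi_1+\theta_2\Xi_2+\tfrac12\theta_j^2\bigr)=0,
 \qquad \Xi_i(\cdot,0)=0,
\end{equation}
and, for $0\le k\le k_0$,
\begin{equation}\label{eq:Xi-bound}
 |D^k\Xi_i|\le C\epsilon^2\bigl[(r_i^2+T)^{-3/4}+(|r_j|^{3/2}+T)^{-1}\bigr].
\end{equation}
\end{lemma}

We fix an integer $N\ge5$ and take $k_0=N+2$. Each term of the flux in
\eqref{eq:Xi} has a Gaussian factor. Duhamel's formula therefore shows that
$\jx^2\Xi_i\in C([0,\infty);H^{N+1})$ and $\int\Xi_i\,dx=0$. The remainder is
defined by
\begin{equation}\label{eq:R}
 u_i=U_i+\gamma_jU_{j,x}+R_i,\qquad U_i=\theta_i+\Xi_i .
\end{equation}

Fix a large $K$, and let $0\le\chi_K\le1$ equal $1$ where $|x|\le cT-2K\sqrt T$
and $0$ where $|x|\ge cT-K\sqrt T$. The weight and the size of the data in
\cite{LWSX} are
\begin{align*}
 \Psi_i&=\frac1{r_i^2+T}+\frac{1+\ell}{r_j^2+T^{3/2}}
 +\frac{\chi_K}{\langle r_i\rangle\langle r_j\rangle^{1/2}}
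 +\frac{T^{-1/2}}{(r_i^2+T)^{3/4}}+\frac{T^{-1/2}}{|r_j|^{3/2}+T},\\
 E_N&=\epsilon+\|(v_0-1,u_0)\|_{H^{N+2}}
 +\sum_{i=1}^2\Bigl(\|\jx^2R_i(0)\|_{H^{N+1}}+\|\jx^2R_i(0)\|_{L^1}\Bigr),
\end{align*}
where $(v_0,u_0)=(v,u)|_{t=0}$. We shall only need
\[
 E=\|\jx^2\bu(0)\|_{H^N}.
\]
Clearly $\epsilon\le CE$. Also $E\le CE_N$ for small $\epsilon$, by
\eqref{eq:theta-bound} and \eqref{eq:R} at $t=0$.

Let $I_{\rm in}=[1-\delta_0,1+\delta_0]$ and $I_0=[1-2\delta_0,1+2\delta_0]$ lie
in an open interval $\mathcal I\subset(0,\infty)$, where $\delta_0>0$. Assume
\begin{equation}\label{eq:p}
 p\in C^{N+5}(\mathcal I),\qquad p'<0\ \text{ on }I_0,\qquad p''(1)\ne0 .
\end{equation}
The second quoted result is the standard local theory; see
\cite[Theorem~1.2]{Serre}.

\begin{lemma}\label{lem:local}
If $(v_0-1,u_0)\in H^N$ and $v_0(\R)\subset I_{\rm in}$, then
\eqref{eq:system} has a unique maximal solution with
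$v\in\operatorname{int}I_0$, $(v-1,u)\in C([0,T_{\max});H^N)$ and
$u_x\in L^2_{\rm loc}([0,T_{\max});H^N)$. It is global if $v$ stays in
$I_{\rm in}$ and $\|(v-1,u)(t)\|_{H^N}+\int_0^t\|u_x\|_{H^N}^2d\tau$ stays
bounded for bounded $t<T_{\max}$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $N\ge5$, assume \eqref{eq:p}, and let $v_0(\R)\subset I_{\rm in}$. There is
$\epsilon_0>0$, determined by $N,\nu,\delta_0$ and upper bounds for
$\|p\|_{C^{N+5}(I_0)}$, $\|1/p'\|_{L^\infty(I_0)}$ and $1/|p''(1)|$, with the
following property. If $E\le\epsilon_0$, then $T_{\max}=\infty$, $v$ takes its
values in $I_{\rm in}$, and for all $x\in\R$ and $t\ge0$,
\begin{gather}
 |R_i(x,t)|\le\frac{CE\log(2+t)}{T+\sqrt T\,|r_i|+(|x|-cT)_+^2}
 \le C_KE\log(2+t)\,\Psi_i(x,t),\label{eq:main1}\\
 \|R_i(t)\|_{L^\infty}\le CE\,\frac{\log(2+t)}{1+t},\qquad
 \|R_{i,x}(t)\|_{L^\infty}\le CE\,\frac{\log(2+t)}{(1+t)^{3/2}},\label{eq:main2}\\
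 \|(R_1,R_2)(t)\|_{H^N}\le CE.\label{eq:main3}
\end{gather}
\end{theorem}

\begin{remark}
Since $E\le CE_N$, this theorem and \eqref{eq:ab} contain
\cite[Theorem~2.2]{LWSX}. The derivatives beyond order $N$ and the weighted
$L^1$ norm in $E_N$ are not needed. We do not prove the sharper spatial decay
conjectured in \cite[Remark~2.5]{Koike}.
\end{remark}

From now on $E\le1$ is small, and constants $C$ depend only on the quantities
listed in the theorem.

\section{Exact equations for the remainder}\label{sec:equations}

\subsection{The characteristic equations}

In the variables $u_i$, the system \eqref{eq:system} reads
\begin{equation}\label{eq:u}
 L_iu_i=d\,u_{j,xx}+\mathcal N_x,\qquad \mathcal N=F(a)+B(a)b_x,
\end{equation}
where, with $v=1+2ca/p_2$,
\[
 F(a)=-\frac{p_2}{4c^2}\bigl[p(v)-p(1)+c^2(v-1)\bigr],\qquad
 B(a)=d\Bigl(\frac1v-1\Bigr).
\]
By Taylor's formula,
\[
 F(a)=-\tfrac12a^2+a^3F_3(a),\qquad F'(a)=aF_1(a),\qquad B(a)=aB_1(a),
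\]
with $F_1,F_3,B_1$ bounded in $C^{N+2}$ on the range $v\in I_0$.

\subsection{Removal of the cross diffusion}

Set
\[
 w_i=u_i-\gamma_ju_{j,x},\qquad \rho_i=w_i-U_i,\qquad \sigma_i=u_i-U_i .
\]
Then \eqref{eq:R} gives
\begin{equation}\label{eq:recover}
 \sigma_i=\rho_i+\gamma_ju_{j,x},\qquad R_i=\rho_i+\gamma_j\sigma_{j,x}.
\end{equation}
Since $L_i=L_j+(\lambda_i-\lambda_j)\partial_x$ and
$\gamma_j(\lambda_i-\lambda_j)=d$, the term $d\,u_{j,xx}$ cancels in $L_iw_i$.
Using also $w_2-w_1=a+\gamma_2b_x$, we obtain
\[
 L_iw_i=\partial_x\bigl[\mathcal N-\gamma_j\mathcal N_x-d\gamma_ju_{i,xx}\bigr]
 =\partial_x\bigl[-\tfrac12(w_2-w_1)^2+n_i\bigr],
\]
where
\begin{equation}\label{eq:n}
 \begin{aligned}
 n_i&=z_i\,a+\tilde z_i\,b_x-d\gamma_ju_{i,xx},\\
 z_i&=a^2F_3(a)+\bigl(B_1(a)+\gamma_2\bigr)b_x
      -\gamma_j\bigl(F_1(a)a_x+B_1(a)b_{xx}\bigr),\\
 \tilde z_i&=\tfrac12\gamma_2^2b_x-\gamma_jB'(a)a_x .
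 \end{aligned}
\end{equation}
By \eqref{eq:Xi},
$L_iU_i=-\partial_x\sum_\alpha(\frac12\theta_\alpha^2+\theta_\alpha\Xi_\alpha)$.
Subtract this and write $w_\alpha=\theta_\alpha+\eta_\alpha$, where
$\eta_\alpha=\Xi_\alpha+\rho_\alpha$. The result is
\begin{gather}
 L_i\rho_i=\partial_xh_i,\qquad h_i=f_i-\theta_1\rho_1-\theta_2\rho_2,\label{eq:rho}\\
 f_i=\theta_1\theta_2+\theta_1\eta_2+\theta_2\eta_1-\tfrac12(\eta_1-\eta_2)^2+n_i .
 \label{eq:f}
\end{gather}

\subsection{The antiderivative and the opposite-family feedback}

Proposition~\ref{prop:u} below, whose proof uses only \eqref{eq:u}, shows that
$\jx^2\bu$ is continuous in time with values in $H^N$ and that the masses are
conserved. Hence $\int\rho_i\,dx=0$, and
\[
 W_i(x,t)=\int_{-\infty}^x\rho_i(y,t)\,dy
\]
satisfies $L_iW_i=h_i$. Integrating from the nearer end of the line gives
\begin{equation}\label{eq:W-tail}
 |W_i(x,t)|\le C\jx^{-3/2}\|\jx^2\rho_i(t)\|_{L^2}.
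\end{equation}
Define
\[
 V_i=W_i+G_i,\qquad G_i=\frac{\theta_jW_j}{2(\lambda_i-\lambda_j)} .
\]
We have $(L_i+\theta_i\partial_x)W_i=f_i-\theta_jW_{j,x}$ and
$L_iG_i=L_jG_i+\frac12(\theta_jW_j)_x$. Adding these and using
\eqref{eq:split} yields
\begin{equation}\label{eq:V}
 (L_i+\theta_i\partial_x)V_i=f_i+e_i-\tfrac12\{\theta_j,V_j\},\qquad
 e_i=L_jG_i+\theta_iG_{i,x}+\tfrac12\{\theta_j,G_j\}.
\end{equation}

\section{Three linear estimates}\label{sec:linear}

We use the weights
\[
 m=1+\frac{(|x|-cT)_+^2}{T},\qquad
 \kappa_\alpha=\Bigl(1+\frac{r_\alpha^2}T\Bigr)^{1/2},\qquad
 \psi=\kappa_1^{-5/4}+\kappa_2^{-5/4}.
\]
Since $|r_1-r_2|=2cT$ and $(|x|-cT)_+\le|r_\alpha|\le2cT+(|x|-cT)_+$,
\begin{equation}\label{eq:weights}
 m\le\kappa_\alpha^2,\qquad \kappa_\alpha\le C\sqrt T\,m,\qquad
 \kappa_1\kappa_2\ge c\sqrt T,\qquad \kappa_i\le\kappa_j+2c\sqrt T .
\end{equation}
At each time define
\[
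 \nm f_n^2=T^{-1/2}\sum_{k=0}^n\|mD^kf\|_{L^2}^2 .
\]
This is a weighted $H^n$ norm in the variable $x/\sqrt T$, and $|Dm|\le m$. The
usual Sobolev and product inequalities therefore hold uniformly in time:
\begin{equation}\label{eq:calculus}
 \|mD^kf\|_{L^\infty}\le C\nm f_{k+1},\qquad
 \nm{f_x}_n\le T^{-1/2}\nm f_{n+1},\qquad
 \nm{fg}_n\le C\nm f_n\nm g_n\quad(n\ge1).
\end{equation}
Likewise $\nm{\Theta(a)f}_n\le C_\Theta\nm f_n$ if $n\le N$, $\Theta\in C^N$
and $\nm a_N\le1$.

\subsection{The weighted energy inequality}

One lemma serves for both \eqref{eq:u} and \eqref{eq:rho}.

\begin{lemma}\label{lem:energy}
Let $1\le n\le N$, and let $y=(y_1,y_2)$ solve one of the systems
\[
 \text{\rm(H)}\quad L_iy_i=\partial_xq_i,\qquad\qquad
 \text{\rm(P)}\quad L_iy_i=d\,y_{j,xx}+\partial_xq
\]
on $[0,t_*]$, where $q=(q_1,q_2)$ in {\rm(H)} and $q$ is scalar in {\rm(P)}.
Assume $\jx^2y\in L^\infty_tH^n$ and $\jx^2q\in L^2_tH^n$. Then
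$\jx^2y\in C_tH^n$ and
\begin{equation}\label{eq:energy}
 T^{9/4}\nm y_n^2+\int_0^tT^{9/4}\nm{(y_1+y_2)_x}_n^2\,d\tau
 \le C\nm{y(0)}_n^2+C\int_0^t\bigl(T^{1/4}\Lambda^2+T^{9/4}\nm q_n^2\bigr)d\tau .
\end{equation}
Here $\Lambda(t)=\sup\{|\hat y(\xi,t)|:|\xi|\le AT^{-1/2}\}$, and $A,C$ depend
only on $n,c,d$.
\end{lemma}

\begin{proof}
The coefficients are constant, so we may mollify in $x$. The estimate, applied
to differences of mollifications, also gives the continuity in time.

Let $S=S_0+t$, with $S_0\ge1$ to be chosen, and put
$\mu=1+(|x|-cS)_+^2/S$ and $\|f\|_\mu=\|\mu f\|_{L^2}$. Until $S_0$ is fixed,
constants do not depend on it. We have
\begin{equation}\label{eq:mu}
 \mu_t+c|\mu_x|=-\frac{\mu-1}S,\qquad \mu_x^2\le\frac{4\mu}S .
\end{equation}
Let $Y=y$ in case (H) and $Y=y_1+y_2$ in case (P). In both cases
\[
 \frac d{dt}\|y\|_\mu^2=2\sum_i\int\mu(\mu_t+\lambda_i\mu_x)y_i^2\,dx
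 -2\int(\mu^2Y)_x\cdot(dY_x+q)\,dx .
\]
By \eqref{eq:mu} and Young's inequality, the right side is at most
\[
 -\frac2S\|y\|_\mu^2-d\|Y_x\|_\mu^2+\frac CS\int\mu|y|^2dx+C\|q\|_\mu^2.
\]
Since $C\mu\le\frac18\mu^2+2C^2$, it follows that
\begin{equation}\label{eq:basic}
 \frac d{dt}\|y\|_\mu^2+\frac{15}{8S}\|y\|_\mu^2+d\|Y_x\|_\mu^2
 \le\frac CS\|y\|_{L^2}^2+C\|q\|_\mu^2 .
\end{equation}
In case (P) we also need dissipation for $\tilde Y=y_2-y_1$. The equations are
$\tilde Y_t=cY_x$ and $Y_t=c\tilde Y_x+2dY_{xx}+2q_x$, and
$|\mu_t|+|\mu_x|\le C\mu S^{-1/2}$. Hence
\begin{equation}\label{eq:cross}
 -\frac d{dt}\int\mu^2Y\tilde Y_x\,dx+\frac c2\|\tilde Y_x\|_\mu^2
 \le C\bigl(S^{-1}\|Y\|_\mu^2+\|Y_x\|_\mu^2+\|Y_{xx}\|_\mu^2+\|q_x\|_\mu^2\bigr).
\end{equation}

Both inequalities apply to the derivatives of $y$. With $s_k=(S/S_0)^k$, set
\begin{align*}
 \mathcal E&=\sum_{k\le n}s_k\|\partial_x^ky\|_\mu^2
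 -c_1\sum_{k<n}s_k\int\mu^2\,\partial_x^kY\,\partial_x^{k+1}\tilde Y\,dx,\\
 \mathcal D&=\sum_{k<n}s_k\|\partial_x^{k+1}y\|_\mu^2+s_n\|\partial_x^{n+1}Y\|_\mu^2,
\end{align*}
omitting the cross terms in case (H). Because $s_k\le s_{k+1}$, the cross terms
change $\mathcal E$ by a factor $1+O(c_1)$. For small $c_1>0$, the terms in $Y$
on the right of \eqref{eq:cross} are absorbed by the left sides of
\eqref{eq:basic}. Using $s_k'=ks_k/S$, we get, for some $c_0>0$,
\[
 \mathcal E'+\frac7{4S}\mathcal E+3c_0\mathcal D
 \le\frac CS\|y\|_{L^2}^2+\frac CS\sum_{k=1}^ns_k\|\partial_x^ky\|_\mu^2
 +C\sum_{k\le n}s_k\|\partial_x^kq\|_\mu^2 .
\]
As $s_k/S=s_{k-1}/S_0$, the second term on the right is at most
$c_0\mathcal D$ for a large $S_0$, which we now fix. By Plancherel's theorem,
\[
 \|y\|_{L^2}^2\le A^{-2}T\|y_x\|_{L^2}^2+CAT^{-1/2}\Lambda^2 .
\]
So for a large fixed $A$ the first term is at most
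$c_0\mathcal D+CT^{-3/2}\Lambda^2$. Multiply by $S^{7/4}$ and integrate. This
gives \eqref{eq:energy}, because $S\simeq T$, $\mu\simeq m$ and
$\mathcal E\simeq T^{1/2}\nm y_n^2$.
\end{proof}

\subsection{Cole--Hopf conjugation and the Wronskian}

\begin{lemma}\label{lem:area}
Let $V$ be a bounded solution of $(L_i+\theta_i\partial_x)V=g$ on $[0,t]$, and
let $J=\|V(0)\|_{L^1}+\int_0^t\|g\|_{L^1}d\tau$ be finite. Then
\[
 \|V(t)\|_{L^1}\le CJ,\qquad
 \int_0^t\|\{\theta_i,V\}\|_{L^1}\,d\tau\le C\epsilon J .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the function $Z=\phi_iV$ satisfies
\[
 L_iZ=\phi_ig,\qquad
 \phi_i^2\{\theta_i,V\}=\{\phi_i\theta_i,Z\}
 =2d\bigl(1-e^{-M_i/(2d)}\bigr)\{\Gamma_i(\cdot,T),Z\}.
\]
Duhamel's formula represents $Z$ as a superposition of heat kernels against a
measure of total variation at most $2J$. This proves the first bound and
reduces the second to the case of a single kernel.

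Pass to the frame moving with speed $\lambda_i$, and let $\Gamma$ be the
centered heat kernel. Suppose the kernel is emitted from the point $y$ at time
$T_0-1$. A time $s$ later we have $T=T_0+s$, and the absolute value of the
Wronskian is
\[
 \frac1{2d}\Bigl|\frac xT-\frac{x-y}s\Bigr|\Gamma(x,T)\Gamma(x-y,s)
 =\frac1{2d}\Bigl|\frac{2y}{T+s}-\frac{T_0z}{Ts}\Bigr|\,
 \Gamma(y,T+s)\,\Gamma\Bigl(z,\frac{Ts}{T+s}\Bigr),
\]
where $z=x-Ty/(T+s)$. Its integral in $x$ is at most
\[
 \frac{C|y|}{T_0+2s}\,\Gamma(y,T_0+2s)+\frac{CT_0}{s^{1/2}(T_0+s)^{3/2}} .
\]
By scaling, the finite integrals $\int_0^\infty|y|s^{-1}\Gamma(y,s)\,ds$ and
$\int_0^\infty T_0s^{-1/2}(T_0+s)^{-3/2}ds$ do not depend on $y\ne0$ or on
$T_0$. So the space--time integral of the Wronskian is uniformly bounded.
\end{proof}

\subsection{Opposite characteristic speeds}

Let $\tilde\Gamma_i$ be $\Gamma_i$ with $d$ replaced by $2d$. Then
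\begin{equation}\label{eq:kernel}
 \Gamma_i(x,s)+\sqrt s\,|\partial_x\Gamma_i(x,s)|\le C\tilde\Gamma_i(x,s).
\end{equation}

\begin{lemma}\label{lem:transversal}
Uniformly in $x\in\R$ and $t\ge0$,
\[
 \int_0^t\tilde\Gamma_i(t-\tau)*\bigl(T^{-1}\kappa_i\psi\bigr)\,d\tau\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:weights},
\[
 T^{-1}\kappa_i\psi\le T^{-1}\kappa_1^{-1/4}+T^{-1}\kappa_2^{-1/4}
 +2cT^{-1/2}\kappa_j^{-5/4}.
\]
Since $\|T^{-1}\kappa_\alpha^{-1/4}\|_{L^8}=CT^{-15/16}$ and
$\|\tilde\Gamma_i(s)\|_{L^{8/7}}=Cs^{-1/16}$, the first two terms contribute at
most $C\int_0^t(t-\tau)^{-1/16}\tau^{-15/16}d\tau=C$. For the third, the bounded
function $\Phi=\int_0^{r_j/\sqrt T}\langle z\rangle^{-5/4}dz$ satisfies
\[
 (\partial_t+\lambda_i\partial_x-2d\partial_x^2)\Phi
 =(\lambda_i-\lambda_j)T^{-1/2}\kappa_j^{-5/4}+O\bigl(T^{-1}\kappa_j^{-1/4}\bigr).
\]
The Duhamel integral of the left side is $\Phi(t)-\tilde\Gamma_i(t)*\Phi(0)$,
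which is bounded. The error term has just been estimated, and
$|\lambda_i-\lambda_j|=2c$.
\end{proof}

\section{Global existence and decay of the solution}\label{sec:solution}

\begin{proposition}\label{prop:u}
For small $E$ the solution is global, $v$ stays in $I_{\rm in}$, the masses are
conserved, $\jx^2\bu\in C([0,\infty);H^N)$, and
\begin{equation}\label{eq:u-decay}
 \nm{\bu}_N\le CE\,T^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We first check that the weight persists on $[0,t_*]$ for each $t_*<T_{\max}$.
For $\omega=\min\{\jx^2,M\}$, $M\ge1$, we have $|\omega_x|\le\omega$. Let
$Q=\sum_{k\le N}\|\omega\partial_x^k\bu\|_{L^2}^2$. The computation leading to
\eqref{eq:basic}, with $\omega$ in place of $\mu$, gives
\[
 Q'\le CQ+C\sum_{k\le N}\|\omega\partial_x^k\mathcal N\|_{L^2}^2
 \le C_*\bigl(1+\|b_x\|_{H^N}^2\bigr)Q .
\]
Here we used $\mathcal N=a\,[-\frac12a+a^2F_3(a)+B_1(a)b_x]$ and put the weight
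on the first factor. The constant $C_*$ depends on
$\sup_{[0,t_*]}\|\bu\|_{H^N}$ but not on $M$. Gronwall's inequality and
$M\to\infty$ give $\jx^2\bu\in L^\infty_tH^N$ and $\jx^2\mathcal N\in L^2_tH^N$.
Thus case (P) of Lemma~\ref{lem:energy} applies to \eqref{eq:u} with $n=N$.

The function $\mathcal M(t)=\sup_{\tau\le t}T^{1/2}\nm\bu_N$ is continuous, and
$\mathcal M(0)\le CE$. As long as $\mathcal M\le1$,
\[
 \nm{\mathcal N}_N\le C\mathcal M^2T^{-1}+C\mathcal M\nm{b_x}_N,\qquad
 \|\mathcal N\|_{L^1}\le C\|\bu\|_{H^1}^2\le C\mathcal M^2T^{-1/2}.
\]
For each frequency $\xi$, the linear part of \eqref{eq:u} generates a
contraction on $\mathbb C^2$, since its symbol is the sum of a skew-Hermitian
matrix and a nonpositive one. Duhamel's formula gives conservation of mass at
$\xi=0$, and in general
\[
 |\hat\bu(\xi,t)|\le CE+C|\xi|\int_0^t\|\mathcal N\|_{L^1}d\tau .
\]
Hence $\Lambda\le C(E+\mathcal M^2)$. When $\mathcal M$ is small, the term in
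$b_x$ is absorbed on the left of \eqref{eq:energy}, and
\[
 T^{9/4}\nm\bu_N^2+\int_0^tT^{9/4}\nm{b_x}_N^2\,d\tau
 \le C(E+\mathcal M^2)^2\,T^{5/4}.
\]
So $\mathcal M\le C(E+\mathcal M^2)$, and by continuity $\mathcal M\le CE$ on
$[0,T_{\max})$. In particular $|v-1|\le CE\le\delta_0$. The last display and
Lemma~\ref{lem:local} now give $T_{\max}=\infty$.
\end{proof}

\section{Pointwise estimates and completion of the proof}\label{sec:remainder}

Write $\rho=(\rho_1,\rho_2)$, and similarly for the other pairs. Define
\[
 X_1(t)=\sup_{\tau\le t}\frac{\|W\|_{L^1}+T\nm\rho_3}{\ell},\qquad
 X_2(t)=\sup_{\tau\le t}\max_i\frac{T^{1/2}\|r_i\rho_i\|_{L^\infty}}{\ell},
\]
and put $X=X_1+X_2$ and $\delta=E+X^2$. By Proposition~\ref{prop:u} and
\eqref{eq:W-tail}, these nondecreasing functions are finite and continuous, and
$X(0)\le CE$. Note that $EX\le\delta$. From \eqref{eq:calculus},
\eqref{eq:recover}, \eqref{eq:u-decay} and
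$\|W_i\|_{L^\infty}^2\le2\|W_i\|_{L^1}\|\rho_i\|_{L^\infty}$ we obtain
\begin{equation}\label{eq:boot}
 \begin{gathered}
 \kappa_i|\rho_i|+m\bigl(|\rho_i|+|D\rho_i|\bigr)\le CXT^{-1}\ell,\\
 \|W\|_{L^\infty}\le CX_1T^{-1/2}\ell,\qquad
 \nm\sigma_3\le C(E+X_1)T^{-1}\ell .
 \end{gathered}
\end{equation}

\subsection{The sources}

Concentration near the two characteristic lines is measured by
\[
 [f]=\sup_{x\in\R}\frac{|f|+|Df|}{\psi}.
\]
By \eqref{eq:calculus} and the bound
$\|\psi\|_{L^1}+\|1/m\|_{L^2}\le CT^{1/2}$,
\begin{equation}\label{eq:bracket}
 [fg]\le C[f]\,\nm g_2,\qquad \|f\|_{L^1}\le CT^{1/2}[f],\qquad
 \|f\|_{L^1}\le CT^{3/4}\nm f_0 .
\end{equation}

\begin{lemma}\label{lem:sources}
The sources in \eqref{eq:rho} satisfy
\begin{equation}\label{eq:S1}
 \|f_i\|_{L^1}\le C\delta T^{-1}+CX_1T^{-5/4}\ell,\qquad
 \nm{h_i}_3\le C\delta T^{-3/2}\ell .
\end{equation}
Moreover $h_i=h_i^\sharp+h_i^\flat$, where
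\begin{equation}\label{eq:S2}
 [h_i^\sharp]\le C\delta T^{-3/2}\ell,\qquad
 \nm{h_i^\flat}_0\le C(E+X_1)T^{-2}\ell .
\end{equation}
\end{lemma}

\begin{proof}
For $k\le3$, the bounds \eqref{eq:theta-bound} and \eqref{eq:Xi-bound} give
\begin{equation}\label{eq:profiles}
 |D^k\theta_i|\le CET^{-1/2}\kappa_i^{-4},\qquad
 |D^k\Xi_i|\le CET^{-3/4}\bigl(\kappa_1^{-3/2}+\kappa_2^{-3/2}\bigr).
\end{equation}
Each family is smaller near the line of the other. Indeed, the same bounds,
\eqref{eq:boot} and $\kappa_i^{-1}\le CT^{-1/2}\kappa_j$ give
\begin{equation}\label{eq:separation}
 |D^k\theta_i|+|D^k\Xi_i|\le CET^{-1}\kappa_j,\qquad
 |\rho_i|\le CXT^{-3/2}\ell\,\kappa_j .
\end{equation}
After expanding $\eta=\Xi+\rho$ in \eqref{eq:f}, there are four kinds of terms
in $h_i$. The first three are assigned to $h_i^\sharp$.

\emph{Two profiles.} The sum
$P=\theta_1\theta_2+\theta_1\Xi_2+\theta_2\Xi_1-\frac12(\Xi_1-\Xi_2)^2$ satisfies
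\[
 |D^kP|\le CET^{-3/2}\bigl(\kappa_1^{-3}+\kappa_2^{-3}\bigr),\qquad k\le3,
\]
by \eqref{eq:profiles} and \eqref{eq:separation}. As $m\le\kappa_\alpha^2$, we
get $\nm P_3+[P]\le CET^{-3/2}$ and $\|P\|_{L^1}\le CET^{-1}$.

\emph{A profile and a remainder.} By \eqref{eq:profiles}, the products
$\theta_\alpha\rho_\beta$ and $\Xi_\alpha\rho_\beta$ are at most
$CEXT^{-3/2}\ell$ in both $\nm\cdot_3$ and $[\,\cdot\,]$. The products
$\theta_\alpha\rho_\alpha$ do not occur in $f_i$. For the others,
\eqref{eq:separation} and $\|\Xi\|_{L^1}\le CET^{-1/4}$ give
\[
 \|\theta_j\rho_i\|_{L^1}\le CEXT^{-3/2}\ell,\qquad
 \|\Xi_\alpha\rho_\beta\|_{L^1}\le CEXT^{-5/4}\ell .
\]

\emph{Two remainders.} We have $\nm{\rho_\alpha\rho_\beta}_3\le CX^2T^{-2}\ell^2$,
hence $\|\rho_\alpha\rho_\beta\|_{L^1}\le CX^2T^{-5/4}\ell^2$. Every term of
$\rho_\alpha\rho_\beta$ and of $D(\rho_\alpha\rho_\beta)$ has an
undifferentiated factor. So \eqref{eq:boot} and
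$\kappa_\alpha^{1/4}\le CT^{1/8}m$ give
\[
 |\rho_\alpha\rho_\beta|+|D(\rho_\alpha\rho_\beta)|
 \le CX^2T^{-2}\ell^2\,\frac{\kappa_1^{-1}+\kappa_2^{-1}}m
 \le CX^2T^{-15/8}\ell^2\,\psi .
\]

\emph{The term $n_i$.} Since $N\ge5$, \eqref{eq:n} and \eqref{eq:u-decay} give
\[
 \nm{z_i}_3+\nm{\tilde z_i}_3\le CET^{-1},\qquad \nm{n_i}_3\le CET^{-3/2}.
\]
Keep the coefficients $z_i,\tilde z_i$ fixed and insert $\bu=U+\sigma$ in the
first line of \eqref{eq:n}. The part containing $U$ is at most $CET^{-3/2}$ in
$[\,\cdot\,]$, by \eqref{eq:profiles} and \eqref{eq:bracket}, and is assigned to
$h_i^\sharp$. The other part is
\[
 h_i^\flat=z_i(\sigma_2-\sigma_1)+\tilde z_i(\sigma_1+\sigma_2)_x-d\gamma_j\sigma_{i,xx},
\]
and $\nm{h_i^\flat}_0\le CT^{-1}\nm\sigma_2\le C(E+X_1)T^{-2}\ell$. By
\eqref{eq:bracket}, $\|n_i\|_{L^1}\le CET^{-1}+C(E+X_1)T^{-5/4}\ell$.

Adding the four contributions proves the lemma.
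\end{proof}

\subsection{The bootstrap}

\begin{proposition}\label{prop:X}
For small $E$ we have $X(t)\le CE$ for all $t\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the $L^1$ norm of $W$.} Consider the error $e_i$ in \eqref{eq:V}.
Its first term is a constant multiple of
\[
 L_j(\theta_jW_j)=\theta_jh_j-\theta_j\theta_{j,x}W_j-2d\,\theta_{j,x}\rho_j .
\]
We estimate $h_j$, $W_j$, $\rho_j$ in $L^\infty$, by \eqref{eq:S1} and
\eqref{eq:boot}, and their coefficients in $L^1$. This bounds the $L^1$ norm by
$C\delta T^{-3/2}\ell$. The other terms of $e_i$ are products of a component of
$W$ or $\rho$ with a Gaussian from each family, so their $L^1$ norms are at most
$CEXe^{-T/C}$. Hence $\|e_i\|_{L^1}\le C\delta T^{-1}$.

Introduce the nondecreasing function
\[
 H(t)=\delta(t)+\int_0^tX_1T^{-5/4}\,d\tau .
\]
Apply Lemma~\ref{lem:area} to \eqref{eq:V}, and call the corresponding finite
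quantities $J_1,J_2$. By \eqref{eq:W-tail}, \eqref{eq:S1} and
$\int_0^tT^{-1}d\tau\le\ell$,
\[
 J_i\le CH\ell+\frac12\int_0^t\|\{\theta_j,V_j\}\|_{L^1}d\tau
 \le CH\ell+C\epsilon J_j .
\]
For small $\epsilon$ this gives $J_1+J_2\le CH\ell$. Since also
$\|V-W\|_{L^1}\le C\epsilon\|W\|_{L^1}$, we conclude that
\begin{equation}\label{eq:W-L1}
 \|W(t)\|_{L^1}\le CH\ell .
\end{equation}

\emph{Step 2: the weighted norm of $\rho$.} Apply case (H) of
Lemma~\ref{lem:energy} to \eqref{eq:rho}, with $n=3$. Since
$|\hat\rho|\le|\xi|\,\|W\|_{L^1}$, we have $\Lambda\le CHT^{-1/2}\ell$. With
\eqref{eq:S1}, this gives
\[
 T^{9/4}\nm\rho_3^2\le CE^2+C\int_0^tH^2T^{-3/4}\ell^2\,d\tau\le CH^2T^{1/4}\ell^2 .
\]
Together with \eqref{eq:W-L1}, this says that $X_1\le CH$. As $T^{-5/4}$ is
integrable and $\delta$ is nondecreasing, Gronwall's inequality yields
\begin{equation}\label{eq:X1}
 X_1\le C\delta .
\end{equation}

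\emph{Step 3: the maximum norm of $r_i\rho_i$.} Since $L_ir_i=0$,
\[
 L_i(r_iW_i)=r_ih_i^\sharp+\bigl(r_ih_i^\flat-2d\rho_i\bigr),\qquad
 r_i\rho_i=\partial_x(r_iW_i)-W_i .
\]
By \eqref{eq:boot} and \eqref{eq:X1}, $|W_i|\le C\delta T^{-1/2}\ell$. We
estimate $\partial_x(r_iW_i)$ by Duhamel's formula.

By \eqref{eq:W-tail} and $|\rho_i(x,0)|\le CE\jx^{-2}$, the initial value of
$r_iW_i$ has $W^{1,\infty}$ norm at most $CE$. It contributes at most
$CE(1+t)^{-1/2}$.

Next, $|r_i|\le CTm$, so \eqref{eq:S2} and \eqref{eq:X1} give
$\|r_ih_i^\flat-2d\rho_i\|_{L^2}\le C\delta T^{-3/4}\ell$. Since
$\|\partial_x\Gamma_i(s)\|_{L^2}=Cs^{-3/4}$, this source contributes at most
\[
 C\delta(t)\ell(t)\int_0^t(t-\tau)^{-3/4}(1+\tau)^{-3/4}d\tau
 \le C\delta(t)\ell(t)(1+t)^{-1/2}.
\]

Finally, \eqref{eq:S2} gives
$|r_ih_i^\sharp|+|D(r_ih_i^\sharp)|\le C\delta\ell\,T^{-1}\kappa_i\psi$. If
$t-\tau\ge(1+t)/2$, let the derivative fall on the kernel. Otherwise
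$1+\tau\ge(1+t)/2$, and we let it fall on the source. By \eqref{eq:kernel}, it
gains a factor $(1+t)^{-1/2}$ in either case. Lemma~\ref{lem:transversal} then
bounds the contribution by
\[
 \frac{C\delta(t)\ell(t)}{(1+t)^{1/2}}
 \int_0^t\tilde\Gamma_i(t-\tau)*\bigl(T^{-1}\kappa_i\psi\bigr)d\tau
 \le\frac{C\delta(t)\ell(t)}{(1+t)^{1/2}} .
\]

Thus $X_2\le C\delta$. With \eqref{eq:X1} we have $X\le C(E+X^2)$ for all $t$.
Since $X$ is continuous and $X(0)\le CE$, the proposition follows for small $E$.
\end{proof}

\subsection{Recovery of the physical remainder}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Global existence and the range of $v$ are in Proposition~\ref{prop:u}. By
\eqref{eq:R}, \eqref{eq:u-decay}, \eqref{eq:theta-bound} and
\eqref{eq:Xi-bound},
\[
 \|R\|_{H^N}\le\|\bu\|_{H^N}+C\|U\|_{H^{N+1}}\le CE,
\]
which is \eqref{eq:main3}. Proposition~\ref{prop:X}, \eqref{eq:recover} and
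\eqref{eq:boot} give $\nm R_2\le CET^{-1}\ell$. Hence
\[
 m\bigl(|R_i|+|DR_i|\bigr)\le CET^{-1}\ell,
\]
which contains \eqref{eq:main2}. They also give
\[
 |r_iR_i|\le|r_i\rho_i|+CTm|\sigma_{j,x}|\le CET^{-1/2}\ell .
\]
Therefore $\Delta_i|R_i|\le CE\ell$, where
$\Delta_i=Tm+\sqrt T|r_i|=T+\sqrt T|r_i|+(|x|-cT)_+^2$. This is the first
inequality in \eqref{eq:main1}.

It remains to check that $\Delta_i^{-1}\le C_K\Psi_i$. If $x/\lambda_i\ge T$ or
$|r_i|\le2K\sqrt T$, then $r_i^2+T\le C_K\Delta_i$, and the first term of
$\Psi_i$ suffices. If $x/\lambda_j\ge T$ or $|r_j|\le2K\sqrt T$, then
$r_j^2\le C_K\Delta_i$ and $|r_i|+2K\sqrt T\ge2cT$. So
$r_j^2+T^{3/2}\le C_K\Delta_i$, and the second term suffices. At all other
points $\chi_K=1$ and $|r_j|\le2cT$. There
$\langle r_i\rangle\langle r_j\rangle^{1/2}\le C\Delta_i$, and the third term
suffices.
\end{proof}

\end{document}
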